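\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\p{\mathcal{P}}

\begin{document}

\title{The Levi problem for holomorphic functions of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Levi problem for holomorphic functions of bounded type has a negative answer in every infinite dimensional complex Banach space. More precisely, each such space contains a bounded domain of holomorphy $U$ with the property that all the functions in $H_b(U)$ extend to one strictly larger domain. In Hilbert space, $U$ can be chosen smooth, uniformly strongly pseudoconvex and arbitrarily $C^1$-close to the unit ball, and the extension takes place across a spherical piece of its boundary. We deduce that the boundary estimates for the Carath\'eodory metric of strongly pseudoconvex domains in $\C^n$ cannot be made independent of the dimension.
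\end{abstract}

\maketitle

\section*{Introduction}

The Levi problem asks whether a pseudoconvex domain $U$ is a domain of holomorphy. In an infinite dimensional Banach space it has two versions, since two different algebras reduce to the classical one when the dimension is finite. One is the algebra $H(U)$ of all holomorphic functions. The other is the Fr\'echet algebra $H_b(U)$ of functions of bounded type, that is, those which are bounded on every bounded subset of $U$ lying at positive distance from the boundary.

For $H(U)$, the problem was solved affirmatively by Gruman \cite{Gru74} in separable Hilbert spaces and by Gruman and Kiselman \cite{GruKis72} in spaces with a Schauder basis. Josefson \cite{Jos74} found a counterexample in the nonseparable space $c_0(\Gamma)$. The positive results give no control on bounded sets, so they do not decide the problem for $H_b(U)$. Yet this is the algebra for which the finite dimensional theory of holomorphic convexity survives in every Banach space. Dineen \cite{Din70} proved a Cartan--Thullen theorem for it, and the associated envelopes were studied by Hirschowitz \cite{Hir72}, Dineen and Venkova \cite{DinVen04}, and Carando and Muro \cite{CarMur12}. The question left by this theory is whether a pseudoconvex domain in, say, Hilbert space must be an $H_b$-domain of holomorphy. We know of no earlier answer in Hilbert space, even for strongly pseudoconvex domains (for these, see \cite{Ort17}).

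We prove that the answer is negative in every infinite dimensional Banach space, already for bounded domains of holomorphy (Theorem~\ref{general}). Thus the Levi problem of bounded type has a positive solution in a Banach space if and only if the space is finite dimensional.

We then show that regularity of the boundary does not help. In $\ell_2$ we construct a uniformly strongly pseudoconvex domain, as close as we wish to the unit ball in the $C^1$ sense, which coincides with the ball near a boundary point $p$. All the functions of bounded type on this domain, and in particular all the bounded holomorphic functions, extend across $p$ (Theorem~\ref{hilbert}). In $\C^n$, every boundary point of a strongly pseudoconvex domain is a peak point for the holomorphic functions that are continuous on the closure (see \cite{Ran86}). Our example shows that the estimates behind this fact depend in an essential way on $n$ (Corollary~\ref{dimension}).

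The closest precedent that we know is Sibony's pseudoconvex Hartogs domain in $\C^2$ from which all bounded holomorphic functions extend \cite{Sib75}. Like Sibony, we use a Hartogs domain whose radius is large over a set that controls the coefficients of the Hartogs series. His phenomenon concerns only bounded functions, and it cannot occur at a strongly pseudoconvex boundary. Here the control comes from the infinite dimension: there are almost orthogonal sequences of vectors whose averages reproduce the value at the origin of every polynomial, while a plurisubharmonic function can treat each of these vectors separately.

\medskip
Background on holomorphic and plurisubharmonic functions on Banach spaces can be found in \cite{Din99,Muj86}, and the finite dimensional theory in \cite{Hor90,Ran86}.

\section{Preliminaries}

All Banach spaces are complex, and $B(x,r)$ is the open ball with center $x$ and radius $r$. We write $\p^j(X)$ for the continuous $j$-homogeneous polynomials on $X$, with the supremum norm on the unit ball. By the polarization inequality, the symmetric $j$-linear form associated with $P\in\p^j(X)$ has norm at most $e^j\|P\|$.

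A domain is a nonempty connected open set. A subset of a domain $U$ is \textbf{$U$-bounded} if it is bounded and lies at positive distance from the complement of $U$. The algebra $H_b(U)$ consists of the functions in $H(U)$ that are bounded on every $U$-bounded set. It contains the algebra $H^\infty(U)$ of bounded holomorphic functions, and it does not change if we pass to an equivalent norm.

\begin{definition}
A domain $U$ is an \textbf{$H_b$-domain of holomorphy} if there are no domain $V\not\subset U$ and nonempty open set $W\subset U\cap V$ such that every $f\in H_b(U)$ agrees on $W$ with a holomorphic function on $V$. With $H(U)$ in place of $H_b(U)$, we obtain the definition of a \textbf{domain of holomorphy}.
\end{definition}

If a single function $f\in H(U)$ admits no continuation of this kind, $U$ is called a domain of existence. We will use the following known results.

\begin{enumerate}
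\item[(a)] Suppose that, for each sequence in $U$ converging to a boundary point, some $f\in H(U)$ is unbounded on that sequence. Then $U$ is a domain of holomorphy. Every domain of holomorphy is pseudoconvex \cite[Sections 11 and 37]{Muj86}.
\item[(b)] In a Banach space with a Schauder basis, every pseudoconvex domain is a domain of existence \cite{GruKis72}.
\item[(c)] If $v$ is continuous and plurisubharmonic on $\C^n$ and $\{v\le0\}$ is compact, then this set is polynomially convex \cite[Theorem 4.3.4]{Hor90}.
\item[(d)] (Dvoretzky's theorem, complex case; see \cite{Mil71}.) For each $d$, every infinite dimensional Banach space has a $d$-dimensional subspace carrying a Hilbert norm $|\cdot|$ with $\|y\|\le|y|\le2\|y\|$.
\end{enumerate}

Let $D$ be an open subset of a Banach space $X$ and let $r:D\to(0,\infty)$ be continuous. The \textbf{Hartogs set} with base $D$ and radius $r$ is
$$
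U=\{(w,x)\in\C\times D:\ |w|<r(x)\}.
$$
Each $f\in H(U)$ has an expansion
\begin{equation}\label{series}
f(w,x)=\sum_{k=0}^\infty a_k(x)w^k,\qquad a_k\in H(D),
\end{equation}
valid on all of $U$, and $|a_k(x)|\le t^{-k}\sup_{|w|=t}|f(w,x)|$ for $0<t<r(x)$.

Finally, a bounded domain $U$ in a Hilbert space is \textbf{uniformly strongly pseudoconvex} if $U=\{\rho<0\}$ for a real function $\rho$ of class $C^\infty$ with the following properties. Each derivative of $\rho$ is bounded on bounded sets, $\inf_{\partial U}\|d\rho\|>0$, and for some $c>0$ the Levi form satisfies
$$
\frac{\partial^2}{\partial\zeta\,\partial\bar\zeta}\,\rho(z+\zeta v)\Big|_{\zeta=0}\ge c\|v\|^2\qquad\text{for all } z \text{ and } v.
$$
Such a domain is pseudoconvex, being a sublevel set of a plurisubharmonic function on the whole space.

\section{Averaging sequences}

We introduce first the sequences that will control the coefficients in \eqref{series}.

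\begin{definition}
Let $\N$ be partitioned into consecutive nonempty finite intervals $I_1,I_2,\dots$, which we call blocks. A bounded sequence $(y_i)_i$ in $X$ is \textbf{averaging} for these blocks if
$$
\lim_{m\to\infty}\frac1{|I_m|}\sum_{i\in I_m}P(y_i)=0\qquad\text{for every } j\ge1 \text{ and every } P\in\p^j(X).
$$
\end{definition}

\begin{example}\rm
The canonical basis of $c_0$ is averaging, with blocks of length one, because polynomials on $c_0$ are weakly sequentially continuous \cite{Bog57,Pel57}. In a Hilbert space, blocks of length one never work for unit vectors: a sequence along which every homogeneous polynomial of positive degree tends to zero is norm null \cite{CarColGam89}.
\end{example}

We need averaging sequences whose terms can be told apart by linear functionals. They are obtained from a standard random choice, with many more vectors than dimensions. From now on, we fix
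$$\kappa=10^{-3}.$$

\begin{lemma}\label{random}
For each $m\in\N$ there are $d,N\in\N$ and unit vectors $y_1,\dots,y_N$ in $\ell_2^d$ such that $|\langle y_i,y_l\rangle|\le\kappa$ for $i\ne l$ and
\begin{equation}\label{design}
\Big|\frac1N\sum_{i=1}^NP(y_i)\Big|\le\frac{e^j}{m}\,\|P\|\qquad\text{for } 1\le j\le m \text{ and } P\in\p^j(\ell_2^d).
\end{equation}
\end{lemma}

\begin{proof}
Take $d\ge2m^3$ so large that $N=d^{m+1}$ satisfies $N^2(1-\kappa^2)^{d-1}<1/2$. Choose $y_1,\dots,y_N$ independently and uniformly on the unit sphere of $\ell_2^d$. For $i\ne l$, the event $|\langle y_i,y_l\rangle|>\kappa$ has probability $(1-\kappa^2)^{d-1}$. So the first requirement fails with probability less than $1/2$.

Consider $t_j=\frac1N\sum_i y_i^{\otimes j}$ as an element of the $j$-fold Hilbert tensor power of $\ell_2^d$. For $j\ge1$, the summands $y_i^{\otimes j}$ are independent unit vectors. They have mean zero, because the distribution of $y_i$ is invariant under unimodular scalars. Hence $\mathbb E\|t_j\|^2=1/N$. By Markov's inequality, $\sum_{j=1}^m\|t_j\|^2\le2m/N$ with probability at least $1/2$. We fix a choice of vectors for which this bound and the first requirement both hold.

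The symmetric form associated with $P\in\p^j(\ell_2^d)$ has $d^j$ coefficients in the canonical basis, each of modulus at most $e^j\|P\|$. For $1\le j\le m$, the Cauchy--Schwarz inequality gives
$$
\Big|\frac1N\sum_{i=1}^NP(y_i)\Big|\le d^{j/2}e^j\|P\|\,\|t_j\|\le e^j\|P\|\Big(\frac{2m}{d}\Big)^{1/2}\le\frac{e^j}{m}\,\|P\|.\qedhere
$$
\end{proof}

\begin{proposition}\label{system}
Let $X$ be an infinite dimensional Banach space. There are an averaging sequence $(y_i)_i$ in the closed unit ball of $X$ and functionals $\gamma_i\in X'$ such that
\begin{enumerate}
\item[(i)] $\|\gamma_i\|\le6$ and $\gamma_i(y_i)=1$ for every $i$;
\item[(ii)] $|\gamma_l(y_i)|\le\kappa$ for $l\ne i$, and $\gamma_l(y_i)=0$ if $l$ and $i$ are in different blocks.
\end{enumerate}
If $X=\ell_2$, we can take $\|y_i\|=1$ and $\gamma_i=\langle\cdot,y_i\rangle$, with the blocks lying in mutually orthogonal finite dimensional subspaces $G_m$ and the $m$-th block satisfying \eqref{design}.
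\end{proposition}

\begin{proof}
For $X=\ell_2$, place the systems of Lemma~\ref{random} in mutually orthogonal subspaces.

In general, we construct the blocks by induction. Suppose that the first $m-1$ blocks have been chosen, and let $F$ be the span of their vectors. Choose finitely many norm one functionals such that the maximum of their moduli at each $x\in F$ is at least $\|x\|/2$. Let $Y$ be the common kernel of these functionals and of the $\gamma_l$ already defined. Then $Y$ is infinite dimensional. For $x\in F$ and $y\in Y$ we have $\|x\|\le2\|x+y\|$, and therefore $\|y\|\le3\|x+y\|$.

Let $d$ and $N$ be given by Lemma~\ref{random} for $m$. By Dvoretzky's theorem, $Y$ has a $d$-dimensional subspace $G_m$ with a Hilbert norm such that $\|y\|\le|y|\le2\|y\|$. Let $I_m$ consist of the next $N$ integers, and let $(y_i)_{i\in I_m}$ be the vectors of the lemma in $(G_m,|\cdot|)$. The functional $x+y\mapsto\langle y,y_i\rangle$ has norm at most $6$ on $F\oplus G_m$. Take for $\gamma_i$ a Hahn--Banach extension of it. Properties (i) and (ii) follow.

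If $P\in\p^j(X)$, its restriction to $(G_m,|\cdot|)$ has norm at most $\|P\|$. So \eqref{design} shows that the sequence is averaging.
\end{proof}

The defining property of averaging sequences passes from polynomials to holomorphic functions, provided that a boundedness condition holds.

\begin{lemma}\label{mean}
Let $(y_i)_i$ be averaging and let $x\in X$. Suppose that $g$ is holomorphic on an open set containing $\{x+\zeta y_i:\ |\zeta|\le2,\ i\in\N\}$, and that it is bounded on the latter set. Then
$$
g(x)=\lim_{m\to\infty}\frac1{|I_m|}\sum_{i\in I_m}g(x+y_i).
$$
\end{lemma}

\begin{proof}
Let $M$ be a bound for $|g|$ on that set and put $P_j=d^jg(x)/j!\in\p^j(X)$. The function $\zeta\mapsto g(x+\zeta y_i)$ has Taylor coefficients $P_j(y_i)$, so $|P_j(y_i)|\le2^{-j}M$ for all $i$ and $j$. Thus
$$
\frac1{|I_m|}\sum_{i\in I_m}g(x+y_i)=g(x)+\sum_{j=1}^\infty\frac1{|I_m|}\sum_{i\in I_m}P_j(y_i).
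$$
The $j$-th term of the last series is bounded by $2^{-j}M$ and tends to zero as $m\to\infty$. The result follows by dominated convergence.
\end{proof}

We can now prove the extension principle on which both counterexamples rest.

\begin{proposition}\label{extension}
Let $U$ be a Hartogs set with base $D\subset X$ and radius $r$, and let $(y_i)_i$ be an averaging sequence in $X$. Suppose that there are $\delta,b,c>0$ such that, for every $i$,
\begin{enumerate}
\item[(i)] $B(\zeta y_i,2\delta)\subset D$ and $r\ge c$ on this ball, whenever $|\zeta|\le2$;
\item[(ii)] $r\ge b$ on $B(y_i,2\delta)$.
\end{enumerate}
Then every $f\in H_b(U)$ extends holomorphically to
$$
\widetilde U=U\cup\{(w,x):\ |w|<b,\ \|x\|<\delta\}.
$$
\end{proposition}

\begin{proof}
Fix $0<t<b$. By (i) and (ii), the sets
\begin{align*}
A&=\{(w,x):\ |w|\le t,\ \|x-y_i\|\le\delta\text{ for some } i\},\\
A'&=\{(w,x):\ |w|\le c/2,\ \|x-\zeta y_i\|\le\delta\text{ for some } i \text{ and some } |\zeta|\le2\}
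\end{align*}
are $U$-bounded. Let $M$ and $M'$ be the suprema of $|f|$ on them. For $\|x\|<\delta$, $|\zeta|\le2$ and all $i$, the coefficients in \eqref{series} satisfy
$$
|a_k(x+y_i)|\le Mt^{-k}\qquad\text{and}\qquad|a_k(x+\zeta y_i)|\le M'(2/c)^k.
$$
The second inequality allows us to apply Lemma~\ref{mean} to $a_k$. The first one then gives
$$
|a_k(x)|\le Mt^{-k}\qquad\text{for } \|x\|<\delta \text{ and } k\ge0.
$$
Since $t<b$ was arbitrary, the series \eqref{series} converges locally uniformly on $\{|w|<b,\ \|x\|<\delta\}$. Its sum is holomorphic there, and it agrees with $f$ at the points of this set that belong to $U$.
\end{proof}

\section{Domains in arbitrary Banach spaces}

To apply Proposition~\ref{extension}, we need a pseudoconvex Hartogs domain whose radius is larger near each $y_i$ than at the origin. It will be built from the following function of one variable.

\begin{lemma}\label{phi}
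There are $0<\eta<1/4$ and a subharmonic function $\varphi\in C^\infty(\C)$ such that $\varphi(\zeta)=0$ for $|\zeta|\le1/3$ and $\varphi(\zeta)=-2$ for $|\zeta-1|\le\eta$.
\end{lemma}

\begin{proof}
The subharmonic function
$$g(\zeta)=\log|\zeta-1|+8\log(2|\zeta|)-1$$
is at most $\log(3/2)-1<0$ for $|\zeta|\le1/2$. On the circle $|\zeta|=3/4$ it is at least $8\log(3/2)-\log4-1>0$. Define $\varphi_0=\max\{g,0\}$ for $|\zeta|\le3/4$ and $\varphi_0=\max\{g,-2\}$ for $|\zeta|\ge3/4$. Both expressions equal $g$ near that circle, so $\varphi_0$ is continuous and subharmonic on $\C$. It vanishes for $|\zeta|\le1/2$ and equals $-2$ near $1$. Take for $\varphi$ the convolution of $\varphi_0$ with a smooth probability density supported in a sufficiently small disc centered at $0$.
\end{proof}

\begin{theorem}\label{general}
Every infinite dimensional Banach space $E$ contains bounded domains $U\subsetneq\widetilde U$ such that $U$ is a domain of holomorphy and every $f\in H_b(U)$ extends holomorphically to $\widetilde U$. In particular, $U$ is pseudoconvex but it is not an $H_b$-domain of holomorphy.
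\end{theorem}

\begin{proof}
Write $E=\C\oplus X$, and take $(y_i)_i$ and $(\gamma_i)_i$ from Proposition~\ref{system}. The formula
$$q(x)=\limsup_{i\to\infty}|\gamma_i(x)|$$
defines a seminorm on $X$, with $q\le6\|\cdot\|$, which vanishes at every $y_i$. The set
$$
D=\{x\in X:\ \|x\|<3,\ q(x)<1/3\}
$$
is open and convex. Since the $\gamma_i$ are uniformly bounded, each point of $D$ has a neighborhood on which $|\gamma_i|<1/3$ for all but finitely many $i$. Therefore the sum
$$
u(x)=\sum_{i=1}^\infty\varphi(\gamma_i(x))
$$
is locally finite and defines a continuous plurisubharmonic function on $D$. Let $U$ be the Hartogs set with base $D$ and radius $r=\min\{3,e^{-u}\}$. It is a bounded domain.

\smallskip
\emph{Extension.} Put $\delta=\eta/12$, and let $x\in B(\zeta y_i,2\delta)$ with $|\zeta|\le2$. Then $\|x\|<3$ and $q(x)\le\eta$, so $x\in D$. Moreover,
$$
|\gamma_i(x)-\zeta|<\eta\qquad\text{and}\qquad|\gamma_l(x)|<2\kappa+\eta<1/3\quad\text{for } l\ne i.
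$$
Hence $u(x)=\varphi(\gamma_i(x))\le\max_{|\lambda|\le3}\varphi(\lambda)$, which gives condition (i) of Proposition~\ref{extension}. For $\zeta=1$ we get $u(x)=-2$ and $r(x)=3$, so condition (ii) holds with $b=3$. Thus every function in $H_b(U)$ extends to the domain
$$\widetilde U=U\cup\{(w,x):\ |w|<3,\ \|x\|<\delta\}.$$
As $r(0)=1$, the point $(2,0)$ lies in $\widetilde U\setminus U$.

\smallskip
\emph{$U$ is a domain of holomorphy.} Let $(p_j)_j$ be a sequence in $U$ converging to $p\in\partial U$. We look for $f\in H(U)$ unbounded on it. Consider the convex open set $\Omega=\{|w|<3\}\times D$ and the continuous function $\Phi(w,x)=|w|e^{u(x)}$ on $\Omega$. Then $U=\{\Phi<1\}$.

If $p\notin\Omega$, there is $\Lambda\in E'$ with $\operatorname{Re}\Lambda<\operatorname{Re}\Lambda(p)$ on $\Omega$, and we can take $f=1/(\Lambda-\Lambda(p))$. So assume that $p\in\Omega$. Then $\Phi(p_j)\to\Phi(p)=1$. Define
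$$
T_n(w,x)=(w,\gamma_1(x),\dots,\gamma_n(x)),\qquad\Phi_n(w,z)=|w|\exp\sum_{i=1}^n\varphi(z_i).
$$
The function $\Phi_n$ is continuous and plurisubharmonic on $\C^{n+1}$. Each point of $\Omega$ has a neighborhood on which $\Phi=\Phi_n\circ T_n$ for all large $n$.

We choose inductively points $q_k$ among the $p_j$ and polynomials $f_k$ on $E$. Suppose that this has been done for the indices $l<k$. Take $\theta_k\in(1-1/k,1)$ larger than $\Phi(q_l)$ for every $l<k$. Next take $q_k$ with $\Phi(q_k)>\theta_k$, and then $n_k\ge k$ such that $\Phi=\Phi_{n_k}\circ T_{n_k}$ at $q_1,\dots,q_k$. The compact set
$$
K_k=\{(w,z)\in\C^{n_k+1}:\ |w|\le3,\ \max_i|z_i|\le18,\ \Phi_{n_k}(w,z)\le\theta_k\}
$$
is polynomially convex, by (c) of Section~1. It contains $T_{n_k}q_l$ for $l<k$, but not $T_{n_k}q_k$. Taking a multiple of a high power of a separating polynomial, we find a polynomial $Q_k$ such that $f_k=Q_k\circ T_{n_k}$ satisfies
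$$
\sup_{K_k}|Q_k|\le2^{-k}\qquad\text{and}\qquad\Big|\sum_{l\le k}f_l(q_k)\Big|\ge k.
$$

Each point of $U$ has a neighborhood $W$ with $\sup_W\Phi<1$ on which $\Phi=\Phi_n\circ T_n$ for all large $n$. Hence $T_{n_k}(W)\subset K_k$ for all large $k$, and $f=\sum_kf_k$ belongs to $H(U)$. Finally, $|f_l(q_k)|\le2^{-l}$ for $l>k$, so $|f(q_k)|\ge k-1$. By (a) of Section~1, $U$ is a domain of holomorphy.
\end{proof}

In finite dimensions $H_b(U)=H(U)$, so the classical solution of the Levi problem gives the following consequence.

\begin{corollary}
For a Banach space $E$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] Every pseudoconvex domain in $E$ is an $H_b$-domain of holomorphy.
\item[(ii)] Every bounded domain of holomorphy in $E$ is an $H_b$-domain of holomorphy.
\item[(iii)] $E$ is finite dimensional.
\end{enumerate}
\end{corollary}

\section{A strongly pseudoconvex domain in Hilbert space}

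In this section $(y_i)_i$ is the averaging sequence of unit vectors in $\ell_2$ given by Proposition~\ref{system}. Almost orthogonality now bounds the number of nonzero terms in the sum that defines $u$. This gives uniform estimates for all its derivatives.

\begin{lemma}\label{psi}
There is a plurisubharmonic function $\psi\in C^\infty(\ell_2)$, each of whose derivatives of order at least one is bounded on $\ell_2$, such that
$$
\psi=0\ \text{ on } B(0,1/3)\qquad\text{and}\qquad\psi=-2\ \text{ on }\bigcup_iB(y_i,\eta).
$$
\end{lemma}

\begin{proof}
Let $\|x\|\le4$, and let $J$ be a set of $n\ge1$ indices with $|\langle x,y_i\rangle|\ge1/4$. For suitable unimodular scalars $\lambda_i$,
$$
\frac n4\le\Big|\Big\langle x,\sum_{i\in J}\lambda_iy_i\Big\rangle\Big|\le4\,(n+\kappa n^2)^{1/2}.
$$
Thus $n(1/256-\kappa)\le1$, and $n\le400$. For every index with $|\langle x,y_i\rangle|<1/4$, the function $\varphi(\langle\cdot,y_i\rangle)$ vanishes on $B(x,1/12)$. So on this ball the sum
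$$
u=\sum_{i=1}^\infty\varphi(\langle\cdot,y_i\rangle)
$$
has at most $400$ nonzero terms, whose arguments have modulus less than $5$. It follows that $u$ is smooth and plurisubharmonic on $B(0,4)$, and that $u$ and each of its derivatives are bounded there. Clearly $u=0$ on $B(0,1/3)$. Since $\kappa+\eta<1/3$, we also have $u=-2$ on every $B(y_i,\eta)$.

It remains to modify $u$ for large $\|x\|$. Let $L=\sup_{B(0,4)}|u|$, choose $A>0$ with $A\log(7/6)\ge L+1$, and put $v(x)=A\log(\|x\|/3)$. This function is plurisubharmonic, and its derivatives of each positive order are bounded for $\|x\|\ge2$. Moreover,
$$
v\le u-1\ \text{ for } \|x\|\le5/2,\qquad v\ge u+1\ \text{ for } 7/2\le\|x\|<4.
$$
Let $\chi$ be a smooth convex function on $\mathbb R$ with $\chi(t)=|t|$ for $|t|\ge1$. The regularized maximum $M(a,b)=\frac12(a+b+\chi(a-b))$ is convex and nondecreasing in each variable. Define $\psi=u$ for $\|x\|\le5/2$, $\psi=M(u,v)$ for $2<\|x\|<4$, and $\psi=v$ for $\|x\|\ge7/2$. These definitions agree on the overlaps, and $\psi$ has the required properties.
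\end{proof}

A first consequence concerns approximation. By Bremermann's theorem, a continuous plurisubharmonic function on $\C^n$ is a uniform limit on each ball of functions of the form
\begin{equation}\label{brem}
g=\max_{1\le l\le k}c_l\log|P_l|,\qquad c_l>0,\quad P_l\text{ polynomials}.
\end{equation}
In Hilbert space this fails, even for smooth Lipschitz functions.

\begin{corollary}
If $g$ has the form \eqref{brem}, with continuous polynomials $P_l$ on $\ell_2$, then $\sup_{\|x\|\le1}|\psi(x)-g(x)|\ge1$.
\end{corollary}

\begin{proof}
Lemma~\ref{mean} gives $|P_l(0)|\le\sup_i|P_l(y_i)|$, and hence $g(0)\le\sup_ig(y_i)$. On the other hand, $\psi(0)=0$ and $\psi(y_i)=-2$ for every $i$.
\end{proof}

We now perturb the unit ball $\mathbb B$ of the Hilbert space $H=\C\oplus_2\ell_2$ by a small rescaled copy of $\psi$.

\begin{theorem}\label{hilbert}
Let $0<\varepsilon\le1/4$. There is a smooth plurisubharmonic function $h$ on $H$, with $h(0)=0$ and $\sup_H\|dh\|\le\varepsilon$, such that the set
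$$
U=\{z\in H:\ \|z\|^2+h(z)<1\}
$$
has the following properties.
\begin{enumerate}
\item[(i)] $U$ is a star-shaped, uniformly strongly pseudoconvex domain of existence, and $(1-\varepsilon)\mathbb B\subset U\subset(1+\varepsilon)\mathbb B$.
\item[(ii)] $U$ coincides with $\mathbb B$ in a neighborhood of the boundary point $p=(1,0)$.
\item[(iii)] There is a domain $\widetilde U\supset U\cup\{p\}$ to which every $f\in H_b(U)$ extends holomorphically.
\end{enumerate}
Moreover, the second derivative of $h$ is bounded by a constant independent of $\varepsilon$.
\end{theorem}

\begin{proof}
Choose $0<s\le1/10$ with $s\sup\|d\psi\|\le\varepsilon$. For $z=(w,x)$, put
$$
h(z)=s^2\psi(x/s),\qquad\rho(z)=\|z\|^2+h(z)-1.
$$
Then $h(0)=0$, $\|dh\|\le\varepsilon$ and $\|d^2h\|\le\sup\|d^2\psi\|$. The derivatives of $h$ of each higher order are also bounded.

(i) Since $|h(z)|\le\varepsilon\|z\|$, we have $\rho<0$ for $\|z\|\le1-\varepsilon$ and $\rho>0$ for $\|z\|\ge1+\varepsilon$. If $\|z\|=1$ and $t\ge1-\varepsilon$, then
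$$
\frac{d}{dt}\,\rho(tz)\ge2t-\varepsilon\ge1.
$$
So $U$ is star-shaped, $\partial U=\{\rho=0\}$, and $\|d\rho\|\ge1$ on $\partial U$. As $h$ is plurisubharmonic, the Levi form of $\rho$ in the direction $v$ is at least $\|v\|^2$. Thus $U$ is uniformly strongly pseudoconvex. It is a domain of existence by (b) of Section~1.

(ii) This holds because $h(w,x)=0$ for $\|x\|<s/3$.

(iii) The domain $U$ is the Hartogs set whose radius is given by
$$
r(x)^2=1-\|x\|^2-s^2\psi(x/s),
$$
and whose base is the set where the right-hand side is positive. For $\|x\|\le3s$, this expression is at least $1-9s^2-3\varepsilon s>1/4$. If $x\in B(sy_i,s\eta)$, then $\|x\|<5s/4$ and $\psi(x/s)=-2$, so
$$
r(x)^2>1-\frac{25}{16}s^2+2s^2>1+\frac{s^2}{4}.
$$
Therefore Proposition~\ref{extension} applies to the averaging sequence $(sy_i)_i$, with
\begin{equation}\label{constants}
\delta=\frac{s\eta}{2},\qquad c=\frac12,\qquad b=\Big(1+\frac{s^2}{4}\Big)^{1/2}.
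\end{equation}
Since $b>1$, the resulting domain $\widetilde U$ contains $p$.
\end{proof}

\begin{remark}\rm
(a) The obstruction is global. For $z\in\partial U$, let $F_z$ be the Levi polynomial of $\rho$ at $z$. The third derivative of $\rho$ is bounded, so Taylor's formula gives a radius $r_0>0$, independent of $z$, such that $\operatorname{Re}F_z(z')\le-\frac12\|z'-z\|^2$ for $z'\in\overline U\cap B(z,r_0)$. Hence $e^{F_z}$ is a local peak function at $z$, at every boundary point.

(b) There is no global peak function at $p$. Indeed, let $f\in H^\infty(U)$ and let $\tilde f$ be its extension to $\widetilde U$. If $|\lambda|>\sup_U|f|$, then $1/(f-\lambda)$ also extends, so $\tilde f$ omits $\lambda$. Thus $|\tilde f|\le\sup_U|f|$ on $\widetilde U$. By the maximum principle, $|\tilde f(p)|<\sup_U|f|$ unless $f$ is constant.
\end{remark}

We finish with a finite dimensional consequence. Keep the domain $U$ of Theorem~\ref{hilbert} and the constant $b$ of \eqref{constants}, and set
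$$
U_n=U\cap(\C\oplus G_1\oplus\dots\oplus G_n).
$$
These are smooth strongly pseudoconvex domains of finite dimension. The upper bounds for the derivatives of their defining functions, and the lower bounds for their gradients and Levi forms, are independent of $n$. All of them coincide with the ball in a fixed neighborhood of $p$. The Carath\'eodory metric of $U_n$ at $(t,0)$, in the normal direction, is
$$
C_n(t)=\sup\Big\{\Big|\frac{\partial f}{\partial w}(t,0)\Big|:\ f\in H(U_n),\ |f|\le1\Big\},\qquad0\le t<1.
$$
For each fixed $n$, Graham's theorem \cite{Gra75} gives $(1-t)C_n(t)\to1/2$ as $t\to1$. No part of this growth is uniform in $n$.

\begin{corollary}\label{dimension}
For every $0\le t<1$,
$$
\limsup_{n\to\infty}C_n(t)\le\frac{b}{(b-1)^2}.
$$
\end{corollary}

\begin{proof}
Let $f=\sum_ka_k(x)w^k$ be holomorphic on $U_n$, with $|f|\le1$. The estimates for $r$ in the proof of Theorem~\ref{hilbert}, together with $r(0)=1$, give
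$$
|a_k(0)|\le1,\qquad|a_k(sy_i)|\le b^{-k}\ \text{ for } i\in I_n,\qquad|a_k|\le2^k\ \text{ on } G_n\cap B(0,3s).
$$
By the last bound, the $j$-homogeneous Taylor term of $x\mapsto a_k(sx)$ at the origin of $G_n$ has norm at most $2^k3^{-j}$. We average the Taylor expansion over $(y_i)_{i\in I_n}$ and use \eqref{design} for $1\le j\le n$. This yields
$$
|a_k(0)|\le b^{-k}+2^k\Big(\frac1n\sum_{j=1}^n\Big(\frac e3\Big)^j+\sum_{j>n}3^{-j}\Big)\le b^{-k}+\frac{11\cdot2^k}{n}.
$$
Therefore
$$
C_n(t)\le\sum_{k=1}^\infty kt^{k-1}\min\Big\{1,\ b^{-k}+\frac{11\cdot2^k}{n}\Big\}.
$$
By dominated convergence, the right-hand side tends to $\sum_kkt^{k-1}b^{-k}$, which is at most $b/(b-1)^2$.
\end{proof}

\end{document}
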